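\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Maximal operators associated to simplices]{A short proof of the bounds for multilinear maximal operators associated to simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook, Lyall and Magyar proved H\"older-type bounds for maximal averages over similar copies of a simplex, in $\R^d$ and in $\Z^d$. We give a short proof of both theorems in their full range. In $\R^d$ we condition on one vertex and use a single estimate for means on the sphere. This gives more exponents in fewer dimensions. In $\Z^d$ all cases reduce to one upper bound for the distribution of a Gram matrix, which we obtain from Poisson summation and Minkowski's theorem, without Siegel modular forms.
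\end{abstract}
\maketitle

\section{Introduction}

\subsection{The spherical maximal operator}
Write $\si$ for the uniform probability measure on $S^{d-1}$, and put $\mathcal A_*f(x)=\sup_{\la>0}|\int f(x+\la y)\,d\si(y)|$. Stein \cite{St} proved that
\begin{equation}\label{stein}
\|\mathcal A_*f\|_{L^p(\R^d)}\leq C_{p,d}\|f\|_{L^p(\R^d)}\qquad(d\geq3,\ p>d/(d-1)).
\end{equation}

\subsection{The discrete spherical maximal operator}
When $d\geq5$ and $\la^2\in\N$, the sphere $|y|=\la$ contains $N_\la\asymp\la^{d-2}$ points of $\Z^d$. Put $A_*f(x)=\sup_\la|N_\la^{-1}\sum_{|y|=\la}f(x+y)|$. Magyar, Stein and Wainger \cite{MSW} proved that
\begin{equation}\label{msw}
\|A_*f\|_{\ell^p(\Z^d)}\leq C_{p,d}\|f\|_{\ell^p(\Z^d)}\qquad(d\geq5,\ p>d/(d-2)).
\end{equation}

\section{Maximal operators associated to simplices}

Our purpose is to pass from \eqref{stein} and \eqref{msw} to the multilinear estimates of Cook, Lyall and Magyar \cite{CLM} by a shorter route. Fix $k\geq2$ and a simplex $\Delta=\{0,v_1,\dots,v_k\}$ with $v_1,\dots,v_k$ linearly independent, and put $t_{ij}=v_i\cdot v_j$. Implicit constants may depend on $d$, $\Delta$ and the exponents, but never on $\la$ or on the functions.

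\subsection{Simplices in $\R^d$}
For $\la>0$ let $\mu_\la$ be the law of $(\la Uv_1,\dots,\la Uv_k)$, where $U$ is Haar distributed in $SO(d)$. For Borel functions $f_i$ define
\[
\mathcal A_*(f_1,\dots,f_k)(x)=\sup_\la\Bigl|\int f_1(x+y_1)\cdots f_k(x+y_k)\,d\mu_\la(y)\Bigr|.
\]

\subsection{Simplices in $\Z^d$}
Now let $\Delta\subseteq\Z^d$ and $\la^2\in\N$. Let $N_{\la\Delta}$ count the $(y_1,\dots,y_k)\in\Z^{dk}$ with $y_i\cdot y_j=\la^2t_{ij}$ for all $i,j$. We consider only $\la$ with $N_{\la\Delta}>0$, take $\mu_\la$ to be the uniform probability measure on these tuples, and define $A_*(f_1,\dots,f_k)$ by the same formula. As in \cite{CLM}, the normalization is controlled by Kitaoka's lower bound \cite{K}:
\begin{equation}\label{kit}
N_{\la\Delta}\gtrsim\la^{k(d-k-1)}\qquad(d\geq2k+3).
\end{equation}
This holds for all large $\la$, and hence for all $\la$ under consideration. Apart from \eqref{stein}--\eqref{kit}, we use only textbook facts.

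\section{Main results}

Let $m\geq2$ be an integer, let $q=m/(m-1)$, and put
\[
c=(q^{-1},q^{-2},\dots,q^{-(k-1)},q^{-(k-1)})\in\R^k.
\]
The region $\mathcal C_{k,q}$ of \cite{CLM} consists of those $s\in[0,1]^k$ for which any $j$ coordinates have sum less than $c_1+\dots+c_j$, for each $1\leq j\leq k$. The following is Theorem 3 of \cite{CLM}, in the arXiv numbering. It contains Theorems 1 and 2 there.

\begin{thm}\label{T1}
Let $\Delta\subseteq\Z^d$. The estimate $\|A_*(f_1,\dots,f_k)\|_r\ls\|f_1\|_{p_1}\cdots\|f_k\|_{p_k}$ holds in each of the following cases.
\begin{itemize}
\item[(i)] $d\geq2m(k-1)+5$, $r>qd/(d-2)$, $1\leq p_i\leq\infty$ and $1/r\leq\sum1/p_i$.
\item[(ii)] $d\geq2mk+3$, $(1/p_1,\dots,1/p_k)\in\frac{d-2}{d}\,\mathcal C_{k,q}$ and $1/r=\sum1/p_i$.
\end{itemize}
\end{thm}

In the continuous setting the natural region for our argument is
\[
\mathcal D_{k,m}=\bigl\{s\in[0,1]^k:\ s_i+s_j/(m-1)<1\text{ whenever }i\neq j\bigr\}.
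\]

\begin{thm}\label{T2}
Let $\Delta\subseteq\R^d$ with $d\geq m(k-1)+2$. If $(1/p_1,\dots,1/p_k)\in\frac{d-1}{d}\,\mathcal D_{k,m}$ and $1/r=\sum1/p_i$, then $\|\mathcal A_*(f_1,\dots,f_k)\|_r\ls\|f_1\|_{p_1}\cdots\|f_k\|_{p_k}$.
\end{thm}

This contains Theorems 4 and 5 of \cite{CLM}, which assume $d\geq mk$ and use a region $\widetilde{\mathcal C}_{k,q}$. That region is the convex hull of $\mathcal C_{k,q}$ with the triangle $s_1+s_2<1$ if $k=2$, and with the points whose coordinate projections lie in $\widetilde{\mathcal C}_{k-1,q}$ if $k\geq3$. The set $\mathcal D_{k,m}$ is convex and is defined by conditions on pairs of coordinates. It contains the cube $[0,1/q)^k\supseteq\mathcal C_{k,q}$, and also the triangle when $k=2$. So $\widetilde{\mathcal C}_{k,q}\subseteq\mathcal D_{k,m}$ by induction.

We keep the main idea of \cite{CLM}, which is to dominate the operator pointwise by spherical maximal functions. In $\R^d$ their proof develops Gelfand--Leray measures on configuration spaces and computes the resulting weights. All of that is replaced by the induction in Section \ref{S6}.

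In $\Z^d$ the two applications of H\"older's inequality in Section \ref{S5} are theirs. They give details for $m=2$ in part (ii), treating singular Gram matrices separately, and quote a count from \cite[Lemma 2.2]{M} that rests on Siegel modular forms. Here one inequality covers every $m$, both parts and all ranks, and the count is proved directly in Section \ref{S7}. A reader who grants the same input as \cite{CLM} can skip that section.

We remark that other discrete estimates have been obtained by the circle method in \cite{AKP,LMNW}. The continuous pointwise bound of \cite{CLM} is used in \cite{IPS,IPP}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

In either setting, let $\si_{\la,i}$ be the uniform probability measure on the sphere $|y|=\la|v_i|$. Call $s\in[0,1]^k$ \emph{admissible} if
\begin{equation}\label{adm}
\int\prod_{i=1}^kg_i(y_i)^{s_i}\,d\mu_\la(y)\ls\prod_{i=1}^k\Bigl(\int g_i\,d\si_{\la,i}\Bigr)^{s_i}
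\end{equation}
for all $\la$ and all $g_i\geq0$, zeroth powers being read as $1$. The admissible set is convex, by H\"older's inequality. It is also closed under decreasing coordinates: replace $g_i$ by $g_i^{\theta_i}$ with $0\leq\theta_i\leq1$ and use Jensen's inequality. Write $e_1,\dots,e_k$ for the standard basis.

\begin{propn}\label{P1}
Let $\Delta\subseteq\Z^d$.
\begin{itemize}
\item[(i)] If $d\geq2m(k-1)+5$, then each $q^{-1}e_i$ is admissible.
\item[(ii)] If $d\geq2mk+3$, then each permutation of $c$ is admissible.
\end{itemize}
\end{propn}

\begin{propn}\label{P2}
Let $\Delta\subseteq\R^d$, and let $M$ be real with $k-1<M<d-2$. Then $(1-\frac{k-1}{M})(1,\dots,1)$ is admissible.
\end{propn}

Assume these for now. Put $\rho=(d-2)/d$ in $\Z^d$ and $\rho=(d-1)/d$ in $\R^d$. Suppose that the numbers $s_i=(1+\varepsilon)/(\rho p_i)$ form an admissible vector for some $\varepsilon>0$. Taking $g_i(y)=|f_i(x+y)|^{1/s_i}$ in \eqref{adm} gives
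\[
A_*(f_1,\dots,f_k)(x)\ls\prod_{p_i=\infty}\|f_i\|_\infty\prod_{p_i<\infty}A_*(|f_i|^{1/s_i})(x)^{s_i},
\]
and likewise for $\mathcal A_*$. For finite $p_i$ we have $p_is_i>1/\rho$. So H\"older's inequality and \eqref{stein} or \eqref{msw} give the desired estimate with $1/r=\sum1/p_i$, even if $r<1$. Our regions are defined by strict inequalities, so it only remains to see that their points are admissible.

\begin{proof}[Proof of Theorem \ref{T1}]
In (i) we may increase the $p_i$ until $1/r=\sum1/p_i$, since this decreases the $\ell^{p_i}$ norms. The region is then $\sum s_i<1/q$, which lies in the convex hull of $0$ and the $q^{-1}e_i$.

In (ii), each $s\in\mathcal C_{k,q}$ is dominated coordinatewise by a convex combination of permutations of $c$. Otherwise a separating hyperplane gives $u\in[0,\infty)^k$ with $u\cdot s>u\cdot c'$ for every permutation $c'$. Relabel so that $u_1\geq\dots\geq u_k$, and put $u_{k+1}=0$. Then $u\cdot s=\sum_j(u_j-u_{j+1})(s_1+\dots+s_j)\leq u\cdot c$, a contradiction.
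\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $s\in\mathcal D_{k,m}$, say with $s_1\geq s_2\geq\dots\geq s_k$. Choose a real $1<m_0<m$ with $s_1+s_2/(m_0-1)\leq1$. Then $s_2\leq\gamma:=1-1/m_0$. Proposition \ref{P2} with $M=m_0(k-1)$ shows that $(\gamma,\dots,\gamma)$ is admissible, and $e_1$ is admissible trivially. Their convex combination with weights $s_2/\gamma$ and $1-s_2/\gamma$ is $(1-s_2/(m_0-1),s_2,\dots,s_2)$, which dominates $s$.
\end{proof}

\section{Proof of Proposition \ref{P1}}\label{S5}

Let $B=\{y\in\Z^d:|y|\leq\la\max_i|v_i|\}$, so that $|B|\asymp\la^d$. We need one counting fact.

\begin{lem}\label{gram}
Let $d\geq2n+3$, and let $y_1,\dots,y_n$ be independent and uniform in $B$. The probability that $e$ specified inner products $y_i\cdot y_j$ $(i\leq j)$ take specified values is $O(\la^{-2e})$, uniformly in those values.
\end{lem}

Put $K_{ij}(y,z)=\la^2$ if $y\cdot z=\la^2t_{ij}$, and $K_{ij}(y,z)=0$ otherwise. For $I\subseteq\{1,\dots,k\}$, let $\nu_I$ be the measure on $B^I$ with density $\prod_{i,j\in I,\,i\leq j}K_{ij}(y_i,y_j)$ relative to the uniform probability measure. By \eqref{kit} and $N_\la\ls\la^{d-2}$ we have $\mu_\la\ls\nu_{\{1,\dots,k\}}$ and $\nu_{\{i\}}\ls\si_{\la,i}$. So it suffices to prove \eqref{adm} with these measures in place of $\mu_\la$ and $\si_{\la,i}$.

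For disjoint $I,J$ we have $d\nu_{I\cup J}=K(y,z)\,d\nu_I(y)\,d\nu_J(z)$, where $K=\prod_{i\in I,\,j\in J}K_{ij}(y_i,z_j)$. We claim that if $a,b\in\N$ and $d\geq2(a|I|+b|J|)+3$, then
\begin{equation}\label{split}
\int F(y)G(z)\,d\nu_{I\cup J}\ls\|F\|_{L^{b'}(\nu_I)}\|G\|_{L^{a'}(\nu_J)}\qquad(F,G\geq0),
\end{equation}
where primes denote conjugate exponents. To see this, put $W(z^1,\dots,z^b)=\int\prod_\beta K(y,z^\beta)\,d\nu_I(y)$. Two applications of H\"older's inequality bound the left side by
\[
\|F\|_{b'}\Bigl(\int W\prod_{\beta=1}^bG(z^\beta)\,d\nu_J^{\otimes b}\Bigr)^{1/b}\leq\|F\|_{b'}\|G\|_{a'}\|W\|_a^{1/b}.
\]
Now $\|W\|_a^a=\int\prod_{\alpha,\beta}K(y^\alpha,z^\beta)\,d\nu_I^{\otimes a}\,d\nu_J^{\otimes b}$. For some $e$, this is $\la^{2e}$ times the probability that $e$ inner products among $a|I|+b|J|$ independent points of $B$ take specified values. By Lemma \ref{gram} it is $O(1)$, which proves \eqref{split}.

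Take $I=\{1\}$, $J=\{2,\dots,k\}$ and $F=g_1^{1/q}$. The choice $a=1$, $b=m$, $G=1$ gives (i). The choice $a=b=m$, $G=\prod_{j\geq2}g_j^{c_j}$ gives
\[
\int\prod_{j=1}^kg_j^{c_j}\,d\nu_{\{1,\dots,k\}}\ls\Bigl(\int g_1\,d\nu_{\{1\}}\Bigr)^{1/q}\Bigl(\int\prod_{j=2}^kg_j^{qc_j}\,d\nu_J\Bigr)^{1/q}.
\]
Here $(qc_2,\dots,qc_k)$ is the vector $c$ for $k-1$ indices, read as $(1)$ for a single index. So (ii) follows by induction. The ordering of the vertices was arbitrary. \qed

\section{Proof of Proposition \ref{P2}}\label{S6}

For $|t|<1$ and $y\in S^{d-1}$, let $P_tg(y)$ be the mean of $g$ over $\{z\in S^{d-1}:y\cdot z=t\}$. The next lemma is a non-endpoint version, on the sphere, of the estimate of Strichartz \cite{Str} and Littman \cite{L}, and the proof follows their interpolation scheme. Interpolation in the parameter $y\cdot z$ also appears in \cite{IPP}.

\begin{lem}\label{sphere}
If $|t|<1$ and $1<M<d-2$, then $\|P_tg\|_{L^M(\si)}\leq C_{d,M,t}\|g\|_{L^{M'}(\si)}$.
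\end{lem}

\begin{proof}
The operator $P_t$ is a contraction on every $L^p(\si)$. This settles $M\leq2$, and for $M>2$ it lets us assume that $g$ is continuous. Put
\[
E_\alpha g(y)=\int e^{i\alpha y\cdot z}g(z)\,d\si(z)=C_d\int_{-1}^1e^{i\alpha\tau}(1-\tau^2)^{(d-3)/2}P_\tau g(y)\,d\tau.
\]
For $\alpha>0$, the operator $E_\alpha$ multiplies spherical harmonics of degree $l$ by $C_d'\,i^l\alpha^{1-d/2}J_{l-1+d/2}(\alpha)$; see \cite[\S9.10]{AAR}. Bessel functions of nonnegative order are bounded by $1$ on $(0,\infty)$, and $E_{-\alpha}=E_\alpha^*$. Hence $\|E_\alpha\|_{2\to2}\ls(1+|\alpha|)^{-(d-2)/2}$. Since $\|E_\alpha\|_{1\to\infty}\leq1$, the Riesz--Thorin theorem gives
\[
\|E_\alpha g\|_M\ls(1+|\alpha|)^{-(d-2)/M}\|g\|_{M'},
\]
which is integrable in $\alpha$. Fourier inversion at $\tau=t$ gives $|P_tg(y)|\ls\int|E_\alpha g(y)|\,d\alpha$, and Minkowski's inequality finishes the proof.
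\end{proof}

After rescaling each $g_i$ we may assume that $\la=1$ and $|v_i|=1$. With $s=1-(k-1)/M$, we must show that
\begin{equation}\label{goal}
\int_{SO(d)}\prod_{i=1}^kg_i(Uv_i)^s\,dU\ls\prod_{i=1}^k\Bigl(\int g_i\,d\si\Bigr)^s.
\end{equation}
We use induction on $k$, for all $d$ and $M$ with $k-1<M<d-2$. For $k=1$ the two sides are equal.

Let $k\geq2$ and condition on $y=Uv_1$. For $j\geq2$ write $Uv_j=t_{1j}y+(1-t_{1j}^2)^{1/2}z_j$. Then $(z_2,\dots,z_k)$ is a uniformly rotated copy, inside $y^\perp$, of a fixed linearly independent tuple of unit vectors. So \eqref{goal} for $(k-1,d-1,M-1)$ applies to it, with exponent
\[
u=1-\frac{k-2}{M-1}\in(0,1],\qquad\text{for which}\quad s=\frac{u}{M'}.
\]
Applying it to the functions $h_j=g_j^{1/M'}$ bounds the left side of \eqref{goal} by a constant times
\[
\int g_1(y)^s\prod_{j=2}^k\bigl(P_{t_{1j}}h_j(y)\bigr)^u\,d\si(y)\leq\Bigl(\int g_1\,d\si\Bigr)^s\prod_{j=2}^k\|P_{t_{1j}}h_j\|_M^u.
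\]
Here H\"older's inequality applies because $s+(k-1)u/M\leq1$. Finally, Lemma \ref{sphere} gives $\|P_{t_{1j}}h_j\|_M^u\ls(\int g_j\,d\si)^s$. \qed

\section{Proof of Lemma \ref{gram}}\label{S7}

Each unspecified inner product takes $O(\la^2)$ values. So it is enough to show that the whole Gram matrix equals a given integral symmetric matrix $T$ with probability $O(\la^{-n(n+1)})$.

We arrive at the same sum over rational symmetric matrices as in Siegel's method \cite{S,K,M}. However, Minkowski's theorem takes the place of the transformation law and the fundamental domain, and one inversion removes the singular terms. Bounding a quadratic exponential sum by counting points of an associated lattice goes back to Davenport \cite{D}.

\subsection{A lemma on lattices}
For a lattice $\Lambda$ put $\Theta(\Lambda)=\sum_{v\in\Lambda}e^{-\pi|v|^2/2}$. Poisson summation shows that a translate has smaller Gaussian sum:
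\begin{equation}\label{coset}
\sum_{v\in\Lambda}e^{-\pi|x+v|^2/2}\leq e^{-\pi\delta^2/2}\,\Theta(\Lambda),\qquad\delta=\operatorname{dist}(x,\operatorname{span}_\R\Lambda).
\end{equation}

\begin{lem}\label{lattice}
Let $\Lambda\subseteq\C^n$ be a lattice of rank $2n$ on which the form $[u,v]=\operatorname{Im}\langle u,v\rangle$ is integral with determinant $1$. Then the form vanishes on some sublattice $L$ of rank $n$ with $\Theta(\Lambda)\leq C_n/\covol(L)$.
\end{lem}

\begin{proof}
We use induction, the case $n=0$ being trivial. Let $v$ be a shortest nonzero vector of $\Lambda$. As $\covol(\Lambda)=1$, Minkowski's theorem gives $|v|\ls1$. Put $\Lambda_1=\{u\in\Lambda:[u,v]=0\}$.

Orthogonal projection onto the complex hyperplane $v^\perp$ maps $\Lambda_1$ onto a lattice $\Lambda'$, with kernel $\Z v$, and preserves the form. The lattice $\Lambda'$ again satisfies the hypothesis. Indeed, $v$ is primitive, so $[v,v']=1$ for some $v'\in\Lambda$, and $\Lambda_1/\Z v$ is isomorphic to the symplectic complement of $\Z v+\Z v'$ in $\Lambda$.

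The cosets of $\Lambda_1$ lie in parallel real hyperplanes spaced $1/|v|\gtrsim1$ apart. Using \eqref{coset} twice, we get
\[
\Theta(\Lambda)\ls\Theta(\Lambda_1)\leq\Theta(\Z v)\,\Theta(\Lambda')\ls|v|^{-1}\Theta(\Lambda').
\]
Let $L'\subseteq\Lambda'$ be given by induction. Its preimage $L\subseteq\Lambda_1$ has covolume $|v|\covol(L')$, as required.
\end{proof}

\subsection{The exponential sum}
Let $Q$ be the cube of real symmetric $n\times n$ matrices $X$ with $|x_{ij}-(n+1)\delta_{ij}|\leq1$. Their eigenvalues lie in $[1,2n+1]$. Put
\[
\theta(X)=\la^{-n}\sum_{x\in\Z^n}e^{-\pi|x|^2/\la^2}e^{\pi i\,x\cdot Xx}.
\]
Majorize the indicator function of $B$ by a multiple of $e^{-\pi|y|^2/\la^2}$. By orthogonality, our probability is at most a constant times
\[
\int_Q\theta(X)^de^{-\pi i\tr(XT)}\,dX\leq\int_Q|\theta(X)|^d\,dX.
\]
Expand $|\theta|^2$ as a sum over pairs $(x+h,x)$, note that $|x+h|^2+|x|^2=2|x+h/2|^2+|h|^2/2$, and apply Poisson summation in $x$. This gives
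\[
|\theta(X)|^2\leq\la^{-n}\Theta(\Lambda_X),\qquad\Lambda_X=\{h/\la+i\la(w-Xh):h,w\in\Z^n\}.
\]
Since $X$ is symmetric, the form on $\Lambda_X$ is $\pm(h\cdot w'-h'\cdot w)$, so Lemma \ref{lattice} applies. Let the columns of the integral matrices $H,W$ be the coordinates $h,w$ of a basis of $L$. Then $H^tW$ is symmetric, so $(W+iH)^*(W+iH)=W^tW+H^tH$ is invertible. The polynomial $\det(W+\tau H)$ is therefore not identically zero, and we can fix $\tau\in\{0,\dots,n\}$ with $V=W+\tau H$ invertible.

The matrix $R=HV^{-1}$ is rational, and it is symmetric because $V^tH$ is. Let $D(R)$ be the index of $\Gamma_R=\{u\in\Z^n:Ru\in\Z^n\}$ in $\Z^n$. On $L$, the variable $u=w+\tau h$ runs over $V\Z^n\subseteq\Gamma_R$, and $h=Ru$. With $X_\tau=(X+\tau I)^{-1}$ we have
\[
u=(X+\tau I)h+(w-Xh),\qquad(R-X_\tau)u=-X_\tau(w-Xh).
\]
As $\la\geq1$, the squared norm $\la^{-2}|h|^2+\la^2|w-Xh|^2$ is at least a constant times $\la^{-2}|u|^2+\la^2|(R-X_\tau)u|^2$. Hence $\covol(L)\gtrsim D(R)\la^{-n}\det(I+\la^4(R-X_\tau)^2)^{1/2}$, and so
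\[
|\theta(X)|^d\ls\sum_{\tau=0}^n\sum_RD(R)^{-d/2}\det\bigl(I+\la^4(R-X_\tau)^2\bigr)^{-d/4},
\]
where $R$ now runs over all rational symmetric matrices.

Each map $X\mapsto X_\tau$ is injective on $Q$, with bounded image and Jacobian bounded below. Also, $D(R)$ depends only on $R$ modulo $1$. Changing variables, unfolding the sum and rescaling by $\la^2$, we obtain
\[
\int_Q|\theta(X)|^d\,dX\ls\la^{-n(n+1)}\sum_{R\bmod1}D(R)^{-d/2}\int_{X=X^t}\det(I+X^2)^{-d/4}\,dX.
\]

\subsection{Convergence}
In terms of the eigenvalues $\xi_i$ of $X$, Lebesgue measure has density proportional to $\prod_{i<j}|\xi_i-\xi_j|\leq\prod_i(1+\xi_i^2)^{(n-1)/2}$. So the last integral converges when $d>2n$.

For the sum, take the Hermite basis $b_i=a_ie_i+\sum_{l>i}a_{il}e_l$ of $\Gamma_R$, where $0\leq a_{il}<a_l$. Then $D(R)=a_1\cdots a_n$, and there are $\prod_ia_i^{i-1}$ such bases with a given diagonal. Given the basis, the entries of $R$ satisfy
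\[
a_ir_{ij}+\sum_{l>i}a_{il}r_{lj}\in\Z\qquad(i\leq j).
\]
Take these conditions with $i$ decreasing and, for each $i$, with $j$ decreasing. By symmetry of $R$, each condition involves just one new entry $r_{ij}$, and leaves $a_i$ choices for it modulo $1$. So at most $\prod_ia_i^{n-i+1}$ classes $R$ have this basis, and
\[
\sum_{R\bmod1}D(R)^{-d/2}\leq\Bigl(\sum_{a\geq1}a^{n-d/2}\Bigr)^n<\infty
\]
when $d\geq2n+3$. \qed

\end{document}
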